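\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Adj}{\mathrm{AdjCat}}
\newcommand{\ev}{\mathrm{ev}}
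\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title[Models for dagger $n$-categories with unitary duality]{Models for dagger $n$-categories with unitary duality:\\ Stiefel categories and the smooth--PL equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dagger $n$-categories with unitary duality have been defined using the group $\PL(n)$ and using the group $\rO(n)$, in each case relative to an action on higher categories with adjoints.
We prove that the two definitions agree for weak $n$-categories, for every $n$ and every action.
For $n\geq7$ they disagree both for the underlying fixed point categories and for $(\infty,n)$-categories.
The result follows from a general change-of-index theorem.
This theorem also shows that stably framed, string and spin dagger $n$-categories coincide, and that all coherence data are carried by the subspaces of $\R^{n+2}$.
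We further reduce the univalence axiom to a single square, and show that unitarity of an equivalence is a single equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Akasaka \cite{Aka1,Aka2,Aka3} has shown that the Bergner, Joyal and Rezk models of dagger $(\infty,1)$-categories present the univalent flagged dagger categories of Ferrer et al.\ \cite{FHJ}.
Our starting points are two themes of \cite{Aka2}: unitary completeness, and invariance under a change of the indexing category.
We study both in all dimensions, for the structure that field theory requires, namely dagger $n$-categories \emph{with unitary duality}.

Such a structure is a flag $C_0\to\dots\to C_n$ of higher categories with adjoints.
Each $C_k$ is \emph{$G(k)$-volutive}, that is, a homotopy fixed point for a group $G(k)$.
The functors $C_k\to C_l$ are equivariant for $G(k)\times G(l-k)$, and a univalence axiom is imposed.
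Ferrer et al.\ take $G=\PL$ \cite[Definitions~5.7 and~5.8]{FHJ}, and ask what the data of unitary duality look like.
M\"uller takes $G=\rO$ and also allows other tangential structures \cite{Mul}.
The definitions have been unpacked for bicategories \cite{FHJ,Mul,FMPS}.
In general there are three difficulties: the groups have complicated homotopy types, $\PL(n)$ differs from $\rO(n)$ by exotic spheres, and univalence is a condition on cubes of dimension up to $n$.
We show that for weak $n$-categories the first is confined to a finite range, the second disappears, and the third reduces to one square.

The action of these groups on higher categories with adjoints is conjectural in general; see \cite[Remark~4.4.10]{Lur}, \cite[Conjecture~5.3]{FHJ} and \cite[Conjecture~3.1]{Mul}.
The definitions above are made relative to such an action.
We do not construct one.
Our theorems hold for \emph{every} action, in the sense of Definition~\ref{def:action}.
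They are deduced from unconditional theorems on sections of presentable fibrations.
For dagger $n$-groupoids the action is trivial, and no hypothesis is needed.

\subsection*{The main theorems}

An $n$-category always means a weak $(n,n)$-category.
Our first result describes unitary completeness.

\begin{thmA}[Theorem~\ref{thm:square}, Corollary~\ref{cor:unitary}]
A flagged $G$-dagger $(\infty,n)$-category, for $G=\rO$ or $\PL$, is univalent if and only if for every $k<n$ the functor
\[
C_k\longrightarrow \iota_kC_{k+1}\times_{(\iota_kC_n)^{hG(n-k-1)}}(\iota_kC_n)^{hG(n-k)}
\]
is fully faithful on $(>k)$-morphisms.

In an $\rO(n)$-dagger $n$-category, unitarity is a property.
An invertible $(k+1)$-morphism of $C_{k+1}$ between parallel $k$-morphisms of $C_k$ is unitary if and only if the $(n-k-1)$-sphere of its rotations is null-homotopic in $C_n$.
\end{thmA}

To compare structure groups, we index flags by an $\infty$-category $\J$ whose objects have degrees $0,\dots,n$.
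We call $\J$ a \emph{Stiefel category} if $\J(v,w)$ is $(|w|-|v|-1)$-connected whenever $|v|\leq|w|$.
The basic example consists of Euclidean spaces and isometric embeddings, whose mapping spaces are the Stiefel manifolds.

\begin{thmB}[Theorem~\ref{thm:change}, Corollary~\ref{cor:change}]
Let $\varphi:\J\to\J'$ be a degree-preserving functor of Stiefel categories.
Suppose that $\J(v,w)\to\J'(\varphi v,\varphi w)$ is $(|w|-|v|)$-connective whenever $|v|\leq|w|$.
Then restriction is a fully faithful functor from $\J'$-dagger $n$-categories to $\J$-dagger $n$-categories.
It is an equivalence if these maps are $(n-|v|+1)$-connective whenever $|w|=n$.
\end{thmB}

Thus only the two lowest homotopy groups of each Stiefel space enter.
This gives the following coherence results.

\begin{thmC}[Theorems~\ref{thm:spin}, \ref{thm:finite} and~\ref{thm:ordered}]
For every $n$ we have:
\begin{enumerate}
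\item a $2$-connective map of multiplicative stable tangential structures induces an equivalence on dagger $n$-categories. In particular, stably framed, string and spin dagger $n$-categories coincide;
\item an $\rO(n)$-dagger $n$-category is the same as a dagger $n$-category indexed by the topological poset of subspaces of $\R^{n+2}$ of dimension at most $n$;
\item $\rO(n)$-dagger $n$-categories embed fully faithfully in dagger $n$-categories indexed by an explicit category $\J_{\ord}$. Its automorphism groups are the finite groups $\rO(1)^k$, and its mapping spaces are finite cell complexes.
\end{enumerate}
\end{thmC}

The classical stability theorem of smoothing theory supplies exactly the range needed in Theorem~B.
This yields our main result.

\begin{thmD}[Theorem~\ref{thm:PL}, Proposition~\ref{prop:sharp}]
For every $n$, restriction is an equivalence
\[
\{\PL(n)\text{-dagger }n\text{-categories}\}\xrightarrow{\ \simeq\ }\{\rO(n)\text{-dagger }n\text{-categories}\}.
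\]
For $n\geq7$, the corresponding statements for volutive $n$-categories and for dagger $(\infty,n)$-categories are false.
\end{thmD}

The idea behind Theorem~B is a count of dimensions.
A $k$-cell attached to $C_k$ produces in $C_n$ a family of $k$-cells parametrized by a Stiefel space.
The flag condition says that only cells of dimension at least $k$ have to be attached to $C_k$.
Adding cells of dimension at least $n-k+2$ to the Stiefel space therefore adds only cells of dimension at least $n+2$ to $C_n$, and an $n$-category does not see these.

The plan of checking the unit on free objects and then inducting over cells is taken from \cite[Section~4.4]{Aka2}.
Counting cells by both degree and dimension is familiar from homological stability \cite{GKR}.
The description of dagger structures as sections is due to M\"uller \cite{Mul}.
For coordinate reversals, without unitary duality, the completion of Proposition~\ref{prop:completion} was constructed in \cite[Main Theorem~A]{Aka4}.

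\subsection*{Organization}

\begin{itemize}
\item Section~\ref{sec:review} gives the definitions, for an arbitrary indexing category;
\item Section~\ref{sec:complete} constructs the unitary completion and proves Theorem~A;
\item Section~\ref{sec:change} estimates the cells of a dagger structure and proves Theorem~B;
\item Section~\ref{sec:apply} compares specific Stiefel categories and proves Theorems~C and~D.
\end{itemize}

\subsection*{Notation}

We fix $n\geq1$ and adopt these conventions:
\begin{itemize}
\item $\Spc$ is the $\infty$-category of spaces, and all limits, colimits and fibers are homotopy coherent;
\item for $c\geq-1$, a map of spaces is \emph{$c$-connective} if its fibers are $(c-1)$-connected. Every map is $(-1)$-connective, and $(-1)$-connected means nonempty. A space is $c$-connective if its map to a point is;
\item we use without comment that any map from a $c$-connective space to a $(c+1)$-connective space is $c$-connective;
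\item $\Cat_k$ is the $\infty$-category of small $(\infty,k)$-categories, and $\iota_k:\Cat_l\to\Cat_k$ is right adjoint to the inclusion;
\item for $r\geq0$, an \emph{$(n+r,n)$-category} is an $(\infty,n)$-category in which the $n$-morphisms with a given boundary form an $r$-truncated space;
\item $V_k(\R^l)=\rO(l)/\rO(l-k)$ is the Stiefel manifold. It is $(l-k)$-connective.
\end{itemize}

\section{Review of dagger $n$-categories with unitary duality}\label{sec:review}

We collect the facts on higher categories that we need, and state the definition of a dagger structure in a form that covers all structure groups.

\subsection{Higher categories with adjoints}

\begin{definition}
We define classes $L_j$ and $R_j$ of functors between $(\infty,k)$-categories, for $j\geq-1$:
\begin{itemize}
\item $L_{-1}$ consists of all functors, and $R_{-1}$ of the equivalences;
\item for $j\geq0$, a functor lies in $L_j$ if it is essentially surjective and its hom-functors lie in $L_{j-1}$;
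\item for $j\geq0$, a functor lies in $R_j$ if its hom-functors lie in $R_{j-1}$.
\end{itemize}
\end{definition}

In the language of \cite{FHJ}, these are the functors that are essentially surjective on $(\leq j)$-morphisms and fully faithful on $(>j)$-morphisms, respectively.
Between spaces they are the $j$-connective and the $(j-1)$-truncated maps.
An $(\infty,n)$-category $C$ is an $(n+r,n)$-category exactly when $C\to*$ lies in $R_{n+r+1}$.

\begin{theorem}[{\cite[Theorem~5.3.7]{LMR}}]\label{thm:LMR}
For all $k\geq0$ and $j\geq-1$, the pair $(L_j,R_j)$ is a factorization system of small generation on $\Cat_k$.
\end{theorem}

Let $\Adj_k\subseteq\Cat_k$ consist of the objects in which every $i$-morphism, $0<i<k$, has both adjoints.
By \cite[Theorem~4.4.11]{RV}, these are the objects that are local for the suspensions of the two maps from the walking arrow to the walking adjunction.
So $\Adj_k$ is an accessible localization of $\Cat_k$.

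\begin{lemma}\label{lem:adj}
We have:
\begin{enumerate}
\item $(L_j,R_j)$ restricts to a factorization system of small generation on $\Adj_k$;
\item for $j\geq0$, the diagonal of a functor in $R_j$ lies in $R_{j-1}$;
\item for $k\leq l$, the functor $\iota_k:\Adj_l\to\Adj_k$ is a right adjoint, and it preserves $L_k$ and every $R_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
Let $C\to E\to D$ be the factorization in $\Cat_k$ of a functor in $\Adj_k$.
An $i$-morphism of $E$ with $i\leq j$ comes from $C$, so it has adjoints.
For $i>j$, the adjunction data for its image in $D$ lift to $E$, since $E\to D$ is fully faithful on $(>j)$-morphisms.
Hence $E\in\Adj_k$.
The reflections of the generators of $L_j$ generate the restricted system.

(2)
A fully faithful functor is a monomorphism, which gives the case $j=0$.
The hom-functors of a diagonal are the diagonals of the hom-functors, so the general case follows by induction.

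(3)
The left adjoint is the inclusion followed by the reflection.
The inclusion $\Cat_k\to\Cat_l$ preserves $L_j$, so $\iota_k$ preserves $R_j$.
It preserves $L_k$ because it does not change the equivalence classes of $i$-morphisms for $i\leq k$.
\end{proof}

\subsection{Stiefel categories and dagger structures}

\begin{definition}
A \emph{graded category} is a small $\infty$-category $\J$ with a conservative functor $|-|:\J\to[n]$ that is surjective on objects.
We write $\J_k$ for the space of objects of degree $k$.
We call $\J$ a \emph{Stiefel category} if $\J(v,w)$ is $(|w|-|v|)$-connective whenever $|v|\leq|w|$.
\end{definition}

In a Stiefel category, any two objects of the same degree are equivalent.

\begin{construction}\label{con:monoid}
Let $M=\coprod_{k\geq0}M_k$ be a graded $E_1$-space with $M_0\simeq*$ and every $M_k$ connected.
Let $\J(M)$ be the graded category whose space of $p$-simplices is the part of $M^{p+1}$ of total degree at most $n$.
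A point $(x,y_1,\dots,y_p)$ represents the chain $x\to xy_1\to\dots\to xy_1\cdots y_p$.
The unit of $M$ is an initial object.
For $v\in M_k$ and $w\in M_l$, the mapping space from $v$ to $w$ is the fiber over $w$ of
\[
v\cdot(-):M_{l-k}\to M_l .
\]

For $G=\rO$ or $\PL$, put $\J_G:=\J(\coprod_kBG(k))$, the multiplication being the product of Euclidean spaces.
Its mapping spaces are $G(l)/G(l-k)$.
Thus $\J_{\rO}$ is the topological category of Euclidean spaces of dimension at most $n$ and isometric embeddings.
It is a Stiefel category.
So is $\J_{\PL}$, as we show in the proof of Theorem~\ref{thm:PL}.
\end{construction}

\begin{definition}\label{def:action}
An \emph{action} of $\J$ on higher categories with adjoints is a functor $\A$ from $\J^{\mathrm{op}}$ to large $\infty$-categories, with equivalences $\A(v)\simeq\Adj_{|v|}$, subject to one condition.
For every $\alpha:v\to w$, the functor $\alpha^*:\A(w)\to\A(v)$ is equivalent to $\iota_{|v|}$ followed by the reversal of some of the directions of composition.
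\end{definition}

Every action restricts to the full subcategories $\Spc\subseteq\Adj_k$.
There it is constant, since the identity functor of $\Spc$ has a contractible space of automorphisms.
All statements below about actions hold, with the same proofs, for the constant functor with value $\Spc$.

\begin{notation}
Let $\Gamma(\A)$ be the $\infty$-category of sections of the cartesian fibration classified by $\A$.
A section $C$ consists of objects $C_v\in\A(v)$ and coherent maps $C_v\to\alpha^*C_w$.
We put
\[
P_vC:=\lim_{\alpha:v\to w,\ |w|>|v|}\alpha^*C_w
\qquad\text{and}\qquad
T_vC:=\lim_{\alpha:v\to w,\ |w|=n}\alpha^*C_w .
\]
\end{notation}

\begin{definition}\label{def:dagger}
Let $\A$ be an action. A section $C$ is
\begin{itemize}
\item \emph{flagged} if $C_v\to\alpha^*C_w$ lies in $L_{|v|}$ for every $\alpha:v\to w$;
\item \emph{univalent} if $C_v\to P_vC$ lies in $R_{|v|}$ whenever $|v|<n$;
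\item a \emph{$\J$-dagger $(\infty,n)$-category} if it is flagged and univalent.
\end{itemize}
If in addition its values in degree $n$ are $(n+r,n)$-categories, we call it a \emph{$\J$-dagger $(n+r,n)$-category}.
These form a full subcategory $\dagger\Cat_{n+r,n}(\J)\subseteq\Gamma(\A)$, written $\dagger\Cat_n(\J)$ when $r=0$.
For $\J=\J_G$ we speak of $G(n)$-dagger categories.
\end{definition}

\begin{remark}
Let $\J=\J_G$ and $|v|=k$.
Then $T_vC=(\iota_kC_n)^{hG(n-k)}$.
Sort the chains of noninvertible morphisms out of $v$ by the degrees that they visit.
This writes $P_vC$ as the limit of the punctured cube with entries
\[
(\iota_kC_{k+m_1+\dots+m_p})^{h(G(m_1)\times\dots\times G(m_p))},\qquad p\geq1,\quad m_i\geq1 .
\]
So Definition~\ref{def:dagger} is the definition of \cite[Definitions~5.7 and~5.8]{FHJ}, in the formulation of \cite[Section~3]{Mul}.
\end{remark}

\section{Unitary completeness}\label{sec:complete}

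In this section, we isolate the properties of an action that our proofs use.
We then identify the univalent sections with local objects (Proposition~\ref{prop:completion}) and replace the univalence cube by a square (Theorem~\ref{thm:square}).

\subsection{Coefficient systems}

\begin{definition}
A \emph{connectivity structure} on a presentable $\infty$-category is a sequence of factorization systems $(L_j,R_j)_{j\geq-1}$ of small generation such that:
\begin{itemize}
\item $R_{-1}$ is the class of equivalences, and $R_j\subseteq R_{j+1}$;
\item for $j\geq0$, the diagonal of a map in $R_j$ lies in $R_{j-1}$.
\end{itemize}
We let $L_\infty$ be the class of equivalences and $R_\infty$ the class of all maps.

A \emph{coefficient system} on a graded category $\J$ is a functor $\A:\J^{\mathrm{op}}\to\mathrm{Pr}^R$ with a connectivity structure on each value, such that every $\alpha^*$ preserves every $R_j$.
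The left adjoint $\alpha_!$ then preserves every $L_j$.
A section $C$ is \emph{connective} if $\alpha_!C_v\to C_w$ lies in $L_{|v|}$ for every $\alpha:v\to w$.
\end{definition}

\begin{lemma}\label{lem:flagged}
An action is a coefficient system, and its flagged sections are connective.
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{lem:adj}.
For the second, let $|v|=k$ and $|w|=l$.
Reversing directions preserves all the classes involved, so we may assume that $\alpha^*=\iota_k$.
Lifting problems of $\alpha_!C_v\to C_w$ against a functor in $\Adj_l$ are the same as lifting problems of the composite $C_v\to\iota_kC_w\to C_w$ in $\Cat_l$.
Both of these functors lie in $L_k$.
\end{proof}

\begin{lemma}\label{lem:estimates}
In a presentable $\infty$-category with a connectivity structure, we have:
\begin{enumerate}
\item let $f\in L_a$ and $g\in R_b$. The space of fillers of a square from $f$ to $g$ is contractible if $b\leq a$, and is $(b-a-2)$-truncated if $b>a$;
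\item if $a\geq0$, $f\in L_{a-1}$ and $hf\in L_a$, then $h\in L_a$;
\item let $u:K\to K'$ be a $c$-connective map of spaces, and let $f:A\to B$ be a map of $K'$-indexed diagrams with components in $L_a$. Then
\[
u\mathbin{\square}f:\ \colim_{K'}A\ \amalg_{\colim_KA}\ \colim_KB\longrightarrow\colim_{K'}B
\]
lies in $L_{a+c+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
The first case is orthogonality.
Two fillers determine a square from $f$ to the diagonal of $g$, and the fillers of that square are the paths between them.
The second case follows by induction on $b$.

(2)
Take a square from $h$ to some $g\in R_a$.
It induces squares from $hf$ and from $f$ to $g$, and the latter has a preferred filler.
There is a fiber sequence of spaces of fillers
\[
\mathrm{Fill}(h)\to\mathrm{Fill}(hf)\to\mathrm{Fill}(f).
\]
The middle term is contractible.
The last is nonempty and $(-1)$-truncated by (1), hence contractible.
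So the first is contractible.

(3)
Take a square from $u\mathbin{\square}f$ to some $g\in R_{a+c+1}$.
For each $x\in K'$ it gives a square from $f_x$ to $g$, whose fillers form a $(c-1)$-truncated space by (1).
These spaces form a bundle over $K'$, and the square provides a section over $K$.
The fillers of the given square are the extensions of this section to $K'$.
They form a contractible space because $u$ is $c$-connective.
\end{proof}

\subsection{The completion}

Fix a coefficient system $\A$ on a graded category $\J$.
The associated fibration is both cartesian and cocartesian.
Hence $\Gamma(\A)$ is presentable, its limits and colimits are pointwise, and left Kan extensions of sections exist and satisfy the pointwise formula \cite[\S4.3 and Proposition~5.5.3.17]{HTT}.

\begin{notation}\label{not:free}
We use the following free sections:
\begin{itemize}
\item $F_v$ is left adjoint to the evaluation $\ev_v$, so that $(F_vA)_w\simeq\colim_{\alpha\in\J(v,w)}\alpha_!A$;
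\item for $m\geq|v|$, the section $F_v^{\geq m}A$ agrees with $F_vA$ in degrees at least $m$ and is initial in lower degrees. It is the left Kan extension of $\alpha\mapsto\alpha_!A$ from the category of $\alpha:v\to w$ with $|w|\geq m$. Writing $\partial F_v:=F_v^{\geq|v|+1}$, we therefore have
\[
\Map(\partial F_vA,C)\simeq\Map(A,P_vC),\qquad \Map(F_v^{\geq n}A,C)\simeq\Map(A,T_vC);
\]
\item for a section $Z$ defined at least on $\J_k$, we put $F_kZ:=\colim_{v\in\J_k}F_vZ_v$, and we define $\partial F_kZ$ likewise. The functor $F_k$ is left adjoint to restriction to $\J_k$. The section $F_kZ$ is initial in degrees less than $k$ and agrees with $Z$ in degree $k$.
\end{itemize}
\end{notation}

\begin{definition}
Let $t\in\{n+1,n+2,\dots,\infty\}$.
Put $e(v):=|v|$ if $|v|<n$, and $e(v):=t$ if $|v|=n$.
A section $C$ is \emph{$t$-complete} if $C_v\to P_vC$ lies in $R_{e(v)}$ for all $v$.
We let $W_t$ be the class of maps $g$ of sections with $g_v\in L_{e(v)}$ for all $v$.
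\end{definition}

In degree $n$ the object $P_vC$ is terminal.
So for an action, $\infty$-complete means univalent, and $\dagger\Cat_{n+r,n}(\J)$ consists of the flagged $(n+r+1)$-complete sections.

\begin{proposition}\label{prop:completion}
We have:
\begin{enumerate}
\item a section is $t$-complete if and only if it is $W_t$-local. In particular, a map in $W_t$ between $t$-complete sections is an equivalence;
\item every section $C$ admits a map $C\to\widehat C$ in $W_t$ with $t$-complete target;
\item if $\A$ is an action and $C$ is flagged, then $\widehat C$ is flagged.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)
For $f:A\to B$ in $\A(v)$, consider
\[
j_v(f):F_vA\amalg_{\partial F_vA}\partial F_vB\to F_vB .
\]
A section $C$ is local for $j_v(f)$ exactly when $f$ is left orthogonal to $C_v\to P_vC$.
The map $j_v(f)$ is an equivalence outside degree $|v|$, and in that degree it is a colimit of maps $\alpha_!f$.
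So $j_v(f)\in W_t$ when $f\in L_{e(v)}$.
Hence local sections are $t$-complete.

For the converse, suppose that $g:X\to Y$ is an equivalence in degrees greater than $k$.
Then $P_vX\simeq P_vY$ for $|v|=k$, so the map $\partial F_kY\to Y$ lifts uniquely to $X$.
We obtain a square from
\[
\colim_{v\in\J_k}j_v(g_v):\ F_kX\amalg_{\partial F_kX}\partial F_kY\to F_kY
\]
to $g$.
Its pushout factors $g$ as $X\to X'\to Y$.
The second map is an equivalence in degrees at least $k$ and agrees with $g$ in lower degrees.
By descending induction, every $g\in W_t$ is a composite of pushouts of colimits of the maps $j_v(g_v)$.
A $t$-complete section is local for all of these.

(2)
The $t$-complete sections are the local objects for the set of maps $j_v(f)$, where $f$ runs over generators of $L_{e(v)}$.
The saturated class that they generate is contained in $W_t$.
Apply the small object argument \cite[Proposition~5.5.5.7]{HTT} to $C\to*$.

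(3)
For $\alpha:v\to w$, the composite $C_v\to\alpha^*C_w\to\alpha^*\widehat C_w$ lies in $L_{|v|}$ by Lemma~\ref{lem:adj}~(3).
So does $C_v\to\widehat C_v$.
By cancellation, so does $\widehat C_v\to\alpha^*\widehat C_w$.
\end{proof}

\subsection{The square criterion}

We now assume that $\J$ is a Stiefel category.
For $\alpha:v\to w$ with $|w|=|v|+1$, put
\[
Q_\alpha C:=\alpha^*C_w\times_{\alpha^*T_wC}T_vC .
\]

\begin{theorem}\label{thm:square}
A section $C$ is $\infty$-complete if and only if $C_v\to Q_\alpha C$ lies in $R_{|v|}$ for every $\alpha:v\to w$ with $|w|=|v|+1$.
\end{theorem}

\begin{proof}
Suppose that $C$ is $\infty$-complete, and put $k=|v|$.
The functor $C\mapsto\Map(A,Q_\alpha C)$ is corepresented by
\[
HA:=F_w\alpha_!A\ \amalg_{F_w^{\geq n}\alpha_!A}\ F_v^{\geq n}A .
\]
Let $f:A\to B$ lie in $L_k$.
It is left orthogonal to $C_v\to Q_\alpha C$ exactly when $C$ is local for
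\[
g:F_vA\amalg_{HA}HB\to F_vB .
\]
By Proposition~\ref{prop:completion}, it suffices to show that $g\in W_\infty$.

The component $g_u$ is an equivalence if $|u|<k$.
It is also one if $|u|=n$, because $H\to F_v$ is an equivalence in degree $n$.
For $k\leq|u|<n$, it is the pushout-product of $\J(w,u)\to\J(v,u)$ with the family $\gamma\mapsto\gamma_!f$.
This map of spaces is $(|u|-k-1)$-connective by the Stiefel condition.
Lemma~\ref{lem:estimates}~(3) gives $g_u\in L_{|u|}$.

Conversely, suppose that $C$ satisfies the condition, and let $C\to\widehat C$ be its $\infty$-completion.
This map is an equivalence in degree $n$.
Assume that it is one in degrees greater than $k$.
Let $|v|=k$, and choose $\alpha:v\to w$ with $|w|=k+1$.
Then $Q_\alpha C\simeq Q_\alpha\widehat C$.
The maps from $C_v$ and from $\widehat C_v$ to this object both lie in $R_k$.
Hence $C_v\to\widehat C_v$ lies in $R_k$.
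It also lies in $L_k$, so it is an equivalence.
\end{proof}

\begin{corollary}\label{cor:top}
If $C$ is $\infty$-complete, then $C_v\to T_vC$ lies in $R_{n-1}$ for every $v$.
\end{corollary}

\begin{proof}
In degree $n$ the map is an equivalence.
In lower degrees it factors as $C_v\to Q_\alpha C\to T_vC$, and the second map is a base change of $\alpha^*C_w\to\alpha^*T_wC$.
Use descending induction.
\end{proof}

Let $C$ be an $\rO(n)$-dagger $n$-category, let $k<n$, and put $d=n-k-1$.
Let $a$ and $b$ be parallel $k$-morphisms of $C_k$, or objects if $k=0$.
Write $U$, $E$ and $Z$ for the spaces of equivalences from $a$ to $b$ in $C_k$, $C_{k+1}$ and $C_n$, respectively.
The points of $U$ are the \emph{unitary} equivalences.
The space $Z$ is $d$-truncated.
It carries an action of $\rO(d+1)$, because $a$ and $b$ come from $C_k$.
The image of $f\in E$ is a homotopy fixed point for $\rO(d)$, so it has an orbit map
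\[
\nu_f:S^d=\rO(d+1)/\rO(d)\to Z .
\]

\begin{corollary}\label{cor:unitary}
The map $U\to E$ is an inclusion of components.
Its image consists of those $f$ for which $\nu_f$ is null-homotopic.
\end{corollary}

\begin{proof}
Passing to equivalences from $a$ to $b$ in Theorem~\ref{thm:square} gives
\[
U\simeq E\times_{Z^{h\rO(d)}}Z^{h\rO(d+1)},\qquad\text{where}\quad Z^{h\rO(d)}\simeq\Map(S^d,Z)^{h\rO(d+1)} .
\]
The map $Z^{h\rO(d+1)}\to Z^{h\rO(d)}$ is induced by the inclusion of constant maps $Z\to\Map(S^d,Z)$.
Since $Z$ is $d$-truncated, this inclusion is a monomorphism, and its image consists of the null-homotopic maps.
On homotopy fixed points it induces a monomorphism whose image is described by the same condition.
\end{proof}

\begin{remark}
For $d=0$ the condition reads $f^\dagger=f^{-1}$.
For $d>0$ it is the vanishing of one element of $\pi_d(Z,f)$, which is a single equation between $n$-morphisms.

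Both hypotheses on $C$ are needed.
In a dagger $(\infty,1)$-category unitarity is structure, and the walking unitary of \cite[Section~6.1]{Aka2} has cells in every dimension.
Without unitary duality it is structure already for bicategories.
Indeed, take $G(k)=\rO(1)^k$, $n=2$ and the constant section $K(\Z/2,2)$.
Its completion has $C_1\simeq K(\Z/2,2)$ and $\pi_1C_0\cong H^1(B\rO(1);\Z/2)\neq0$.
\end{remark}

\section{The change-of-index equivalence}\label{sec:change}

In this section, we build maps of sections from free cells and bound the dimensions of these cells from below (Proposition~\ref{prop:latching}).
The bounds control the unit of the change-of-index adjunction, and this gives Theorem~\ref{thm:change}.

\subsection{Cell decompositions}

Let $\A$ be a coefficient system on a Stiefel category $\J$.

\begin{construction}\label{con:cells}
Let $g:X\to Y$ be a map of sections.
Put $Y^{(-1)}:=X$, and define inductively
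\[
Y^{(k)}:=Y^{(k-1)}\amalg_{F_kY^{(k-1)}}F_kY .
\]
By Notation~\ref{not:free}, the natural map $Y^{(k)}\to Y$ is an equivalence in degrees at most $k$.
So $Y^{(n)}\simeq Y$.
For $|v|=k$, the \emph{latching map} of $g$ at $v$ is
\[
\lambda_v(g):Y^{(k-1)}_v\to Y_v .
\]
Thus $Y^{(k-1)}\to Y^{(k)}$ is a pushout of $\colim_{v\in\J_k}F_v(\lambda_v(g))$.
\end{construction}

\begin{lemma}\label{lem:leibniz}
Let $\eta:S\to S'$ be a natural transformation between colimit-preserving functors from $\Gamma(\A)$ to a presentable $\infty$-category with a connectivity structure.
For $g:X\to Y$, write
\[
\widehat\eta(g):S'X\amalg_{SX}SY\to S'Y .
\]
If $\widehat\eta(F_u(\lambda_u(g)))\in L_j$ for all $u$ of degree at most $k$, then $\widehat\eta(X\to Y^{(k)})\in L_j$.
\end{lemma}

\begin{proof}
The construction $\widehat\eta$ preserves colimits of arrows.
It sends a pushout of $g$ to a pushout of $\widehat\eta(g)$.
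Finally, $\widehat\eta(hg)$ is a pushout of $\widehat\eta(g)$ followed by $\widehat\eta(h)$.
The class $L_j$ is closed under these operations, so the claim follows from Construction~\ref{con:cells}.
\end{proof}

\begin{proposition}\label{prop:latching}
We have:
\begin{enumerate}
\item if $C$ is connective, then $\lambda_v(\varnothing\to C)\in L_{|v|-1}$ for all $v$;
\item if $g_v\in L_{|v|}$ for all $v$, then $\lambda_v(g)\in L_{|v|}$ for all $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $g:X\to Y$ for the map in either case, and induct on $k=|v|$.
For $k=0$ we have $\lambda_v(g)=g_v$, and both claims are clear.

Let $k>0$, and choose $\alpha:v'\to v$ with $|v'|=k-1$.
Consider the transformation $\eta:\alpha_!\ev_{v'}\to\ev_v$.
For $|u|\leq k-1$, the map $\widehat\eta(F_u(\lambda_u(g)))$ is the pushout-product of
\[
\alpha\circ(-):\J(u,v')\to\J(u,v)
\]
with the family $\gamma\mapsto\gamma_!\lambda_u(g)$.
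The map of spaces is $(k-1-|u|)$-connective by the Stiefel condition.
In both cases $\lambda_u(g)\in L_{|u|-1}$ by induction.
So this pushout-product lies in $L_{k-1}$ by Lemma~\ref{lem:estimates}~(3).
Since $Y^{(k-1)}_{v'}\simeq Y_{v'}$, Lemma~\ref{lem:leibniz} shows that
\[
\mu:X_v\amalg_{\alpha_!X_{v'}}\alpha_!Y_{v'}\to Y^{(k-1)}_v
\]
lies in $L_{k-1}$.

(1)
Here $\lambda_v(g)\circ\mu$ is the map $\alpha_!C_{v'}\to C_v$, which lies in $L_{k-1}$.
Hence $\lambda_v(g)\in L_{k-1}$ by cancellation.

(2)
The map $X_v\to Y_v^{(k-1)}$ is a pushout of $\alpha_!g_{v'}$ followed by $\mu$, so it lies in $L_{k-1}$.
Its composite with $\lambda_v(g)$ is $g_v\in L_k$.
Lemma~\ref{lem:estimates}~(2) gives $\lambda_v(g)\in L_k$.
\end{proof}

\subsection{The comparison is an equivalence}

Let $\varphi:\J\to\J'$ be a degree-preserving functor of Stiefel categories.
Let $\A'$ be a coefficient system on $\J'$, and let $\A$ be its restriction to $\J$.
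We have an adjunction
\[
\varphi_!:\Gamma(\A)\rightleftarrows\Gamma(\A'):\varphi^* .
\]

\begin{definition}
For $s\geq0$, we say that $\varphi$ has \emph{excess $s$} if the map $\J(v,w)\to\J'(\varphi v,\varphi w)$ is $(|w|-|v|)$-connective for all $|v|\leq|w|$, and is $(n-|v|+s)$-connective when $|w|=n$.
\end{definition}

\begin{theorem}\label{thm:change}
Let $r\geq0$ and $t=n+r+1$.
\begin{enumerate}
\item If $\varphi$ has excess $r$, then $\varphi^*$ restricts to a fully faithful functor on connective $t$-complete sections.
\item If $\varphi$ has excess $r+1$, then this functor is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\varphi$ has excess $s\geq r$.
Every object and every morphism of $\J'$ is equivalent to one in the image of $\varphi$.
Hence $\varphi^*$ preserves and reflects connective sections and the class $W_t$.
It also preserves colimits.
Write $\eta$ and $\varepsilon$ for the unit and the counit.

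\emph{The estimate for the unit.}
We have $\varphi_!F_u\simeq F_{\varphi u}$.
So for a map $f$ in $\A(u)$, the component of $\widehat\eta(F_uf)$ at $w$ is the pushout-product of $\J(u,w)\to\J'(\varphi u,\varphi w)$ with the family $\gamma\mapsto\gamma_!f$.
It is an equivalence if $|w|<|u|$.

Let $i\in\{0,1\}$, and let $g$ be a map of sections with $\lambda_u(g)\in L_{|u|-1+i}$ for all $u$.
Lemmas~\ref{lem:estimates}~(3) and~\ref{lem:leibniz} give
\begin{equation}\label{eq:unit}
\widehat\eta(g)_w\in
\begin{cases}
L_{|w|+i}&\text{if }|w|<n,\\
L_{n+s+i}&\text{if }|w|=n.
\end{cases}
\end{equation}

\emph{Complete sections are preserved.}
Let $g:X\to Y$ lie in $W_t$.
By Proposition~\ref{prop:latching}~(2), the estimate \eqref{eq:unit} holds with $i=1$.
Hence $\widehat\eta(g)\in W_t$.
The map $\varphi^*\varphi_!g$ is a pushout of $g$ followed by $\widehat\eta(g)$, so it lies in $W_t$.
Therefore $\varphi_!g\in W_t$.
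By adjunction and Proposition~\ref{prop:completion}~(1), $\varphi^*$ preserves $t$-complete sections.

\emph{Full faithfulness.}
Let $C'$ be a connective section over $\J'$, and put $C=\varphi^*C'$.
We have $\eta_C=\widehat\eta(\varnothing\to C)$.
By Proposition~\ref{prop:latching}~(1), the estimate \eqref{eq:unit} holds for this map with $i=0$.
In particular $(\eta_C)_w\in L_{e(w)-1}$ for all $w$.
Since $\varphi^*(\varepsilon_{C'})\circ\eta_C$ is the identity, Lemma~\ref{lem:estimates}~(2) gives $\varphi^*(\varepsilon_{C'})\in W_t$.
So $\varepsilon_{C'}\in W_t$.
For every $t$-complete $D'$ we obtain
\[
\Map(C',D')\xrightarrow{\ \simeq\ }\Map(\varphi_!\varphi^*C',D')\simeq\Map(\varphi^*C',\varphi^*D').
\]
This proves (1).

\emph{Essential surjectivity.}
Suppose that $s=r+1$, and let $C$ be a connective $t$-complete section over $\J$.
Now \eqref{eq:unit} with $i=0$ says that $\eta_C\in W_t$.
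Let $\varphi_!C\to C'$ be the $t$-completion.
The composite
\[
C\to\varphi^*\varphi_!C\to\varphi^*C'
\]
lies in $W_t$, and its source and target are $t$-complete.
It is therefore an equivalence.
The section $C'$ is connective because its restriction is.
This proves (2).
\end{proof}

\begin{corollary}\label{cor:change}
Fix an action of $\J'$. If $\varphi$ has excess $r$, then
\[
\varphi^*:\dagger\Cat_{n+r,n}(\J')\to\dagger\Cat_{n+r,n}(\J)
\]
is defined and fully faithful.
If $\varphi$ has excess $r+1$, it is an equivalence.
\end{corollary}

\begin{proof}
Flagged sections are connective by Lemma~\ref{lem:flagged}.
The functor $\varphi^*$ preserves and reflects them, since every morphism of $\J'$ comes from $\J$.
Apply Theorem~\ref{thm:change}.
\end{proof}

A first consequence is a form of the homotopy hypothesis for dagger $n$-groupoids.

\begin{corollary}
For every Stiefel category $\J$, the constant section on an $n$-type is a $\J$-dagger $n$-groupoid.
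This embeds $n$-types fully faithfully in $\J$-dagger $n$-groupoids.
\end{corollary}

\begin{proof}
The poset $[n]$ is a Stiefel category, and the degree functor $\J\to[n]$ has excess $0$.
Over $[n]$ we have $P_kC=C_{k+1}$ for $k<n$.
So constant diagrams on $n$-types are flagged and $(n+1)$-complete, and they form a full subcategory equivalent to that of $n$-types.
Apply Corollary~\ref{cor:change} with $r=0$.
\end{proof}

\section{The smooth--PL theorem}\label{sec:apply}

In this section, we compute the excess of four comparison functors.
The first three give Theorem~C, and the last gives Theorem~D.
In each statement we fix an action of the target category and restrict it to the source.

\subsection{Tangential structures and finite models}

\begin{construction}
A \emph{multiplicative stable tangential structure} is a map of connected $E_1$-spaces $X\to B\rO$.
The assignment $V\mapsto V-\R^{\dim V}$ is a map of $E_1$-spaces $\coprod_kB\rO(k)\to B\rO$.
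Pull $X$ back along it and replace the part of degree zero by the unit.
This gives a graded $E_1$-space with
\[
M^X_0=*,\qquad M^X_k=X\times_{B\rO}B\rO(k)\quad(k\geq1).
\]
These spaces are connected, since $B\rO(k)\to B\rO$ is $1$-connective for $k\geq1$.
We put $\J_X:=\J(M^X)$; compare \cite[Section~2]{Mul}.
\end{construction}

\begin{theorem}\label{thm:spin}
Let $X\to X'$ be an $(r+2)$-connective map of multiplicative stable tangential structures.
Then
\[
\dagger\Cat_{n+r,n}(\J_{X'})\to\dagger\Cat_{n+r,n}(\J_X)
\]
is an equivalence.
For $r=0$ this applies to both maps in $*\to B\mathrm{String}\to B\mathrm{Spin}$.
\end{theorem}

\begin{proof}
Multiplication by a point is an equivalence of $X$ and of $B\rO$.
So for $k<l$, the map $v\cdot(-):M^X_{l-k}\to M^X_l$ is a base change of $B\rO(l-k)\to B\rO(l)$.
The mapping space of $\J_X$ from degree $k$ to degree $l$ is therefore $V_k(\R^l)$.
Hence $\J_X$ is a Stiefel category, and $\J_X\to\J_{X'}$ is an equivalence on these mapping spaces.

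For $k=l\geq1$, the map on mapping spaces is $\Omega M^X_l\to\Omega M^{X'}_l$.
It is $(r+1)$-connective, since $M^X_l\to M^{X'}_l$ is a base change of $X\to X'$.
For $k=l=0$ both mapping spaces are contractible.
So the functor has excess $r+1$, and Corollary~\ref{cor:change} applies.
\end{proof}

\begin{remark}
The map $X\to\tau_{\leq2}X\times_{\tau_{\leq2}B\rO}B\rO$ is $2$-connective.
Given an action of $\J_{\rO}$, the theory of $\J_X$-dagger $n$-categories therefore depends only on the map of $E_1$-spaces $\tau_{\leq2}X\to\tau_{\leq2}B\rO$, however large $n$ is.
\end{remark}

For $N>n$, let $\J^N$ be the $\infty$-category of Euclidean spaces of dimension at most $n$ equipped with an isometric embedding in $\R^N$.
It is the topological poset of such subspaces of $\R^N$.
Its spaces of objects and of chains are compact Grassmannians and flag manifolds.

\begin{theorem}\label{thm:finite}
The restriction $\dagger\Cat_{n+r,n}(\J_{\rO})\to\dagger\Cat_{n+r,n}(\J^N)$ is fully faithful for $N=n+r+1$, and is an equivalence for $N\geq n+r+2$.
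\end{theorem}

\begin{proof}
The mapping space of $\J^N$ from degree $k$ to degree $l$ is a fiber of $V_k(\R^l)\to V_k(\R^N)$.
Its map to $V_k(\R^l)$ has fibers $\Omega V_k(\R^N)$, so that map is $(N-k-1)$-connective.
Since $N-k-1\geq l-k$, the category $\J^N$ is a Stiefel category, and $\J^N\to\J_{\rO}$ has excess $N-n-1$.
Apply Corollary~\ref{cor:change}.
\end{proof}

For $n=1$ and $r=0$, the theorem replaces $B\rO(1)$ by $\R P^2$.
This is the familiar fact that a dagger on an ordinary category needs the equation $f^{\dagger\dagger}=f$ and no further coherence.

\begin{definition}
Let $Y(k,l)\subseteq V_k(\R^l)$ consist of the frames $(x_1,\dots,x_k)$ such that every index in the support of $x_i$ is smaller than every index in the support of $x_{i+1}$.
Such embeddings are closed under composition.
They define a topological subcategory $\J_{\ord}\subseteq\J_{\rO}$ with objects $\R^0,\dots,\R^n$.
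\end{definition}

We have $Y(k,k)=\rO(1)^k$ and $Y(1,l)=S^{l-1}$.
In general, fixing the signs of all coordinates decomposes $Y(k,l)$ into finitely many products of simplices.

\begin{theorem}\label{thm:ordered}
The restriction $\dagger\Cat_n(\J_{\rO})\to\dagger\Cat_n(\J_{\ord})$ is fully faithful.
\end{theorem}

\begin{proof}
We show by induction on $l$ that $Y(k,l)$ is $(l-k)$-connective for $k\leq l$.
The space $Y(0,l)$ is a point.
For $k\geq1$, the formula
\[
\bigl((x_1,\dots,x_k),\tau\bigr)\longmapsto\bigl(x_1,\dots,x_{k-1},\sqrt{1-\tau^2}\,x_k+\tau e_l\bigr),\qquad\tau\in[-1,1],
\]
identifies $Y(k,l)$ with the double mapping cylinder of
\[
Y(k-1,l-1)\leftarrow Y(k,l-1)\to Y(k-1,l-1).
\]
Here the middle term is empty if $l=k$.
The outer terms are $(l-k)$-connective and the middle term is $(l-k-1)$-connective.
So $Y(k,l)$ is $(l-k)$-connective, and $\J_{\ord}$ is a Stiefel category.

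For $k\geq1$, the fiber of $V_k(\R^l)\to V_{k-1}(\R^l)$ over $(e_1,\dots,e_{k-1})$ is a sphere $S^{l-k}$ contained in $Y(k,l)$.
The base is $(l-k)$-connected, so this sphere surjects onto $\pi_{l-k}V_k(\R^l)$.
Hence $Y(k,l)\to V_k(\R^l)$ is $(l-k)$-connective.
The inclusion has excess $0$, and Corollary~\ref{cor:change} applies.
\end{proof}

Thus the coordinate daggers, together with the data attached to the cells of the $Y(k,l)$, determine the whole $\rO(n)$-dagger structure.
The continuous symmetries of the $C_k$ impose conditions but add no further data.
We do not describe these conditions explicitly.

\subsection{The main theorem}

We use two classical results of smoothing theory.
The first is the stability form of the Cairns--Hirsch product structure theorem; see \cite[Section~5]{BL} or \cite[Lecture~23]{LurPL}.
The second is due to Kervaire--Milnor and Cerf, through the identification of $\pi_*(\PL/\rO)$ in \cite{HM}; see \cite{KM,Cerf}.

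\begin{theorem}\label{thm:classical}
We have:
\begin{enumerate}
\item for every $m\geq0$, the map $\PL(m)/\rO(m)\to\PL(m+1)/\rO(m+1)$ has $m$-connected fibers;
\item the space $\PL/\rO$ is $6$-connected, and $\pi_7(\PL/\rO)\cong\Z/28$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The smooth--PL equivalence]\label{thm:PL}
For every $n$ and every action of $\J_{\PL}$, restriction is an equivalence
\[
\dagger\Cat_n(\J_{\PL})\xrightarrow{\ \simeq\ }\dagger\Cat_n(\J_{\rO}).
\]
In particular, the $\rO(n)$-volution of an $\rO(n)$-dagger $n$-category extends canonically to a $\PL(n)$-volution.
\end{theorem}

\begin{proof}
Let $k\leq l\leq n$, put $m=l-k$, and consider the square
\[
\begin{array}{ccc}
B\rO(m)&\longrightarrow&B\rO(l)\\
\downarrow&&\downarrow\\
B\PL(m)&\longrightarrow&B\PL(l).
\end{array}
\]
The map on vertical fibers is $\PL(m)/\rO(m)\to\PL(l)/\rO(l)$.
It is $(m+1)$-connective by Theorem~\ref{thm:classical}~(1).
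The map on horizontal fibers is
\[
\rO(l)/\rO(m)\to\PL(l)/\PL(m).
\]
The fibers of both maps are the total fibers of the square, so this map is also $(m+1)$-connective.

By Construction~\ref{con:monoid}, it is the map induced by $\J_{\rO}\to\J_{\PL}$ on morphisms from degree $k$ to degree $l$.
Its source is $m$-connective, and hence so is its target.
Thus $\J_{\PL}$ is a Stiefel category, and $\J_{\rO}\to\J_{\PL}$ has excess $1$.
Apply Corollary~\ref{cor:change} with $r=0$.
\end{proof}

Neither the flag nor the truncation can be dropped.

\begin{proposition}\label{prop:sharp}
Let $n\geq7$. For every action of $\J_{\PL}$, neither of the following functors is fully faithful:
\begin{enumerate}
\item the restriction from $\PL(n)$-volutive $n$-categories to $\rO(n)$-volutive $n$-categories;
\item the restriction followed by $\infty$-completion, from $\PL(n)$-dagger $(\infty,n)$-categories to $\rO(n)$-dagger $(\infty,n)$-categories.
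\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:classical}, the space $\PL(n)/\rO(n)$ is $6$-connected, and its seventh homotopy group is that of $\PL/\rO$.
The fundamental group of $B\rO(n)$ acts trivially on this group, because $B\rO\to B\PL$ is a map of $H$-spaces.
The relative Hurewicz theorem gives
\[
H^8(B\PL(n),B\rO(n);\Z/7)\cong\Z/7 .
\]
The ring $H^*(B\rO(n);\Z/7)$ is generated by Pontryagin classes, so it vanishes in degree $7$.
Hence there is a nonzero class $z\in H^8(B\PL(n);\Z/7)$ whose restriction to $B\rO(n)$ is zero.

Both counterexamples consist of $\infty$-groupoids.
On these the action is constant.
They are closed under limits, so their completions may be formed among $\infty$-groupoids.

(1)
The class $z$ classifies a principal $K(\Z/7,7)$-bundle over $B\PL(n)$, which is a $\PL(n)$-volutive $n$-groupoid.
It has no section, whereas its restriction to $B\rO(n)$ has one.
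So restriction is not full on maps out of the terminal object.

(2)
Put $K:=K(\Z/7,n+8)$.
For $G=\rO$ or $\PL$, let $K^G$ be the $\infty$-completion of the constant section $K$ over $\J_G$.
It is a $G(n)$-dagger $(\infty,n)$-category by Proposition~\ref{prop:completion}.
Restriction preserves $W_\infty$, so the functor in (2) sends $K^{\PL}$ to $K^{\rO}$.
It also preserves the terminal object.

Since $\J_G$ has an initial object $0$, we have $\Map(*,K^G)\simeq K^G_0$.
By Corollary~\ref{cor:top}, the map $K^G_0\to\Map(BG(n),K)$ is $(n-2)$-truncated.
At the base point coming from $K$, it therefore induces an isomorphism
\[
\pi_n\Map(*,K^G)\cong H^8(BG(n);\Z/7).
\]
These isomorphisms are compatible with restriction from $\PL$ to $\rO$.
So $z$ gives a nonzero element of $\pi_n\Map(*,K^{\PL})$ that the functor sends to zero.
\end{proof}

\end{document}
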